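\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title{Tropical Determinants and Rigid Alignment in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical determinant, optimal assignment, Procrustes matching, point set registration, parametric optimization}

\begin{document}

\begin{abstract}
We study the least squares alignment of two sets of $n$ points of $\R^3$ by a rigid motion, the correspondence between the points being unknown. We show that $n^{\Omega(\log n)}$ distinct bijections can become optimal as one set turns about a fixed axis, and that the objective can have $n^{\Omega(\log n)}$ local minimizers. Unless the Exponential Time Hypothesis fails, the problem cannot be solved in time $n^{o(\log n)}$, and so not in polynomial time. When the points carry integer weights, it is NP-hard. These results follow from a simulation of arbitrary parametric transportation problems by configurations whose distance matrix is, to leading order, tropically singular.
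\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
In the min-plus convention, the \emph{tropical determinant} of an $N\times N$ matrix $F$ is the value $\min_\sigma\sum_iF_{i\sigma(i)}$ of the associated assignment problem. The matrix is \emph{tropically singular} if several permutations attain the minimum. We refer to~\cite{AGG} for background.

Let $A$ and $B$ be two sets of $n$ points of $\R^d$. The \emph{alignment problem}, also called Procrustes matching or correspondence-free rigid registration, is to compute
\begin{equation}\label{e-problem}
\min_{R\in \SO(d),\ t\in\R^d}\ \min_{\pi}\ \sum_{b\in B}|\pi(b)-Rb-t|^2 ,
\end{equation}
where $\pi$ ranges over the bijections from $B$ to $A$. Thus, one minimizes a tropical determinant over a group of motions. The case $d=3$ is a basic problem of computer vision~\cite{LH,DK}. Replacing bijections by couplings of weighted points leads to the Wasserstein--Procrustes problem~\cite{GJB}.

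The problem is easy when either the motion or the bijection is fixed. When $d$ is part of the input, it contains graph isomorphism, see~\cite{DL}. When $d$ is fixed, the motions form a group of bounded dimension, which can be explored by branch and bound~\cite{LH,DK}. It is then natural to ask whether only polynomially many bijections can be optimal for some motion, and whether~\eqref{e-problem} can be solved in polynomial time.

For general matrices, a single parameter already produces many optimal permutations. This follows from a result of Carstensen on shortest paths, later refined by Mulmuley and Shah.

\begin{theorem}[\cite{Car,MS}, see also~\cite{HY}]\label{th-car}
There are $N\times N$ matrices $F,F'$ such that the tropical determinant of $F+\lambda F'$, as a function of $\lambda\in\R$, has $N^{\Omega(\log N)}$ linear pieces.
\end{theorem}

Matrices of squared distances are far from general, however, since they have bounded rank, and they are known to behave better in some cases. Rote established the following result for partial matchings.

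\begin{theorem}[\cite{Rote}]
When a set of $m$ points is translated along a line, its least squares matching into a fixed set of $n\geq m$ points goes through at most $m(n-m)+1$ optimal matchings, up to ties.
\end{theorem}

Rotations of the plane were treated recently by Bhattacharjee, Campbell and Shome~\cite{BCS}. There, the score of a bijection is determined by a complex matrix of rank one. They use this restriction, which the matrices of Theorem~\ref{th-car} need not satisfy, to bound the number of optimal bijections and to compute globally optimal planar alignments. We are not aware of an earlier superpolynomial lower bound, or hardness result, in any fixed dimension.

\subsection{Main results}
We answer both questions in the negative in dimension three, the second one under the Exponential Time Hypothesis (ETH)~\cite{IP}.

Our construction has a parallel in the work of Akian, Gaubert and Guterman~\cite{AGG}. They treat a tropical determinant as the leading term of an expansion, and enrich it with a sign or a complex argument, which keeps information on the optimal permutations when the matrix is singular. Here, we first choose points whose distance matrix is singular in a prescribed way. We then move them slightly, so as to attach a prescribed complex number to every optimal permutation. A rotation about a fixed axis sees only this number. We also rely on two tools used in~\cite{AGG}, the Hungarian normal form and Yoeli's interpretation of tropical cofactors as path weights.

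After the preliminaries of Section~\ref{sec-prelim}, the singular configurations are built in Section~\ref{sec-lattice}. In Section~\ref{sec-sim}, we obtain our general result, Theorem~\ref{th-sim}: every parametric transportation problem is simulated by an alignment problem in $\R^3$ of polynomial size.

In Section~\ref{sec-parabola}, we give a variant of Carstensen's construction in which the relevant solutions lie exactly on a parabola. This leads to Theorem~\ref{th-count}, which provides $n^{\Omega(\log n)}$ optimal bijections for rotations about one axis, and as many local minimizers.

Computational issues are addressed in Section~\ref{sec-complexity}. Theorem~\ref{th-eth} shows that, under ETH, Problem~\eqref{e-problem} has no $n^{o(\log n)}$ time algorithm when $d=3$. Theorem~\ref{th-np} shows that the weighted problem is NP-hard. Both hardness results carry over to every $d\geq3$. We do not prove NP-hardness without weights, nor an upper bound matching Theorem~\ref{th-eth}.

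\section{Couplings and rotations}\label{sec-prelim}

\subsection{Definitions and first properties}
In order to treat both versions of the problem together, we allow positive integer multiplicities, written in binary.

\begin{definition}
Let $A,B$ be multisets of $\R^3$, each of total multiplicity $n$. A \emph{coupling} is a matrix $\pi=(\pi_{ab})$ of nonnegative integers whose row and column sums are the multiplicities of the points $a\in A$ and $b\in B$. For $R\in\OO(3)$ and $t\in\R^3$, we set
\[
D(\pi,R,t):=\sum_{a,b}\pi_{ab}|a-Rb-t|^2,\qquad
\Phi(R):=\min_{\pi,t}D(\pi,R,t),\qquad
D^*:=\min_{\SO(3)}\Phi .
\]
A coupling attaining the minimum which defines $\Phi(R)$ is \emph{optimal for $R$}.
\end{definition}

If all multiplicities are $1$, couplings are bijections. Allowing real couplings would not change $\Phi$, because transportation polytopes have integer vertices.

We denote by $\bar a,\bar b$ the centroids of $A,B$, and by $\<\cdot,\cdot\>$ and $\|\cdot\|$ the Frobenius scalar product and norm of matrices. We set
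\[
M(\pi):=\sum_{a,b}\pi_{ab}\,(a-\bar a)\,b^\top .
\]
Expanding the squares gives the following standard observation.

\begin{fact}\label{fact-basic}
The difference $D(\pi,R,t)-D(\pi',R,t)$ does not depend on $t$. The minimum of $D(\pi,R,\cdot)$ is attained at $t=\bar a-R\bar b$, and it equals $D_0-2\<R,M(\pi)\>$. Here $D_0$ is the sum, with multiplicities, of the numbers $|a-\bar a|^2$ and $|b-\bar b|^2$.
\end{fact}

\subsection{Rotations about an axis}
Let $e_1,e_2,e_3$ be the canonical basis, and let $R_\theta$ be the rotation of angle $\theta$ about $e_3$. For $a\in\R^3$, we write $\hat a:=a_1+\mathrm{i}a_2$, and $\hat a^*$ for its conjugate. For a $3\times3$ matrix $M$, we put
\[
\mu(M):=M_{11}+M_{22}+\mathrm{i}(M_{12}-M_{21}).
\]
Then $\mu(ab^\top)=\hat a^*\hat b$, and
\begin{equation}\label{e-axis}
\<R_\theta,M\>=M_{33}+\operatorname{Re}\bigl(e^{\mathrm{i}\theta}\mu(M)\bigr).
\end{equation}
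When $M_{33}$ is large, the other rotations can do little better.

\begin{lemma}\label{lem-tilt}
Suppose that $Z:=M_{33}>0$, and let $M':=M-Ze_3e_3^\top$. Then
\[
Z+|\mu(M)|\leq\max_{R\in\SO(3)}\<R,M\>\leq Z+|\mu(M)|+\|M'\|^2/Z .
\]
\end{lemma}

\begin{proof}
The first inequality follows from~\eqref{e-axis}. Given $R\in\SO(3)$, set $\eta:=|Re_3-e_3|$, so that $R_{33}=1-\eta^2/2$. Let $T$ be a rotation of minimal angle sending $e_3$ to $Re_3$. Then $T^{-1}R=R_\theta$ for some $\theta$, and $\|R-R_\theta\|=\|T-I\|=\sqrt2\,\eta$. Hence
\[
\<R,M\>\leq Z(1-\eta^2/2)+\<R_\theta,M'\>+\sqrt2\,\eta\|M'\| .
\]
We have $\<R_\theta,M'\>\leq|\mu(M)|$ and $\sqrt2\,\eta\|M'\|-Z\eta^2/2\leq\|M'\|^2/Z$.
\end{proof}

\section{Tropically singular configurations}\label{sec-lattice}

\subsection{The configuration of a transportation problem}

\begin{definition}
A \emph{transportation datum} consists of positive integer margins $r_u$ for $0\leq u<N_1$ and $s_v$ for $0\leq v<N_2$, together with a set $G$ of pairs $(u,v)$. A \emph{plan} is a nonnegative integer matrix $x$, supported by $G$, with row sums $r_u$ and column sums $s_v$. We always assume that a plan exists, and we set $U:=\sum_ur_u$.
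\end{definition}

We associate to such a datum the following points of $\Z^3$:
\begin{itemize}
\item for every row $u$, the points $(0,2u,z)$ with $0\leq z\leq2N_2-2$, each of multiplicity $r_u$;
\item for every column $v$, the points $(3,y,2v)$ with $0\leq y\leq2N_1-2$, each of multiplicity $s_v$;
\item for every $e=(u,v)\in G$, the points $p_e:=(1,2u,2v)$ and $p'_e:=(2,2u,2v)$, each of multiplicity $m_e:=r_u$.
\end{itemize}
The points of even coordinate sum form $A^0$, and the other ones form $B^0$. In particular, $p_e\in B^0$ and $p_e'\in A^0$. Both multisets have total multiplicity
\[
n_0=(N_1+N_2-1)U+\sum_{e\in G}m_e,\qquad N_1+N_2\leq n_0\leq(N_1+2N_2)U .
\]
Every point has norm at most $2(N_1+N_2)-1\leq2n_0-1$.

We call \emph{links} the pairs of points at distance $1$. These are the consecutive points of a row or of a column, and the consecutive points of the chains
\begin{equation}\label{e-chain}
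(0,2u,2v),\quad p_e,\quad p'_e,\quad(3,2u,2v),\qquad e=(u,v)\in G .
\end{equation}
Every other pair $(a,b)\in A^0\times B^0$ satisfies $|a-b|^2\geq3$. So the matrix $(|a-b|^2-1)$ is in Hungarian normal form, with its zero entries exactly at the links. Replacing a vertex by a path, as we do here, is a classical device in matching theory.

\begin{prop}\label{prop-plans}
The couplings of $A^0,B^0$ supported by links are in bijection with the plans. The coupling $\pi_x$ associated to a plan $x$ puts the masses $x_e$, $m_e-x_e$, $x_e$ on the three links of~\eqref{e-chain}. We have $D(\pi_x,I,0)=n_0$, whereas $D(\pi,I,0)\geq n_0+2$ for every other coupling $\pi$.
\end{prop}

\begin{proof}
Consider a coupling supported by links, and let $x_e$ be the mass of the first link of~\eqref{e-chain}. The two other masses are then forced. In row $u$, the $N_2-1$ points with $z$ odd can only be coupled with the $N_2$ points with $z$ even. Hence $\sum_vx_{uv}=r_u$. The same argument applies to the columns, so $x$ is a plan.

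Conversely, let $x$ be a plan, and set $X_v:=\sum_{v'\leq v}x_{uv'}$ for a fixed row $u$. The margin conditions along this row have a unique solution. It puts $r_u-X_v$ between $z=2v$ and $z=2v+1$, and $X_v$ between $z=2v+1$ and $z=2v+2$. These masses are nonnegative. The columns are handled in the same way. The last assertion follows from the values of the squared distances.
\end{proof}

\subsection{Persistence of the ties}
The next result shows, by~\eqref{e-axis}, that the couplings $\pi_x$ remain tied under all the rotations $R_\theta$.

\begin{prop}\label{prop-ties}
The sums $\sum_{a,b}(\pi_x)_{ab}\,a_3b_3$ and $\sum_{a,b}(\pi_x)_{ab}\,\hat a^*\hat b$ do not depend on the plan $x$.
\end{prop}

\begin{proof}
The links parallel to $e_3$ are those of the rows, and their total mass is $(N_2-1)U$ for every $x$. So the sums of $(a_3-b_3)^2$ and of $|\hat a-\hat b|^2$ against $\pi_x$ are constant. By expanding the squares, we see that the first sum of the statement and the real part of the second one are constant.

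For the imaginary part, orient every link from $B^0$ to $A^0$. The difference of two couplings $\pi_x-\pi_{x'}$ is then a circulation. Its image under the projection $a\mapsto\hat a$ is a circulation on a comb, whose spine lies on the line $a_1=3$ and whose teeth lie on the lines $a_2=2u$. The comb has no cycle, so the net flow along each of its edges is zero. Since $\operatorname{Im}(\hat a^*\hat b)$ is antisymmetric in $(\hat a,\hat b)$, its sum against $\pi_x-\pi_{x'}$ vanishes.
\end{proof}

\section{Simulation of parametric transportation problems}\label{sec-sim}

\subsection{The simulation theorem}
Consider two linear forms $f(x)=\sum_ef_ex_e$ and $g(x)=\sum_eg_ex_e$, with integer coefficients of absolute value at most $C$, where $C\geq1$ is an integer. We say that $(f,g)$ is \emph{parabolic} if $f(x)\geq g(x)^2$ for every plan $x$. A plan for which equality holds is then called \emph{tight}.

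\begin{theorem}[Simulation]\label{th-sim}
Given a transportation datum and $f,g$ as above, one can compute in polynomial time two multisets $A,B$ of $\Q^3$, of total multiplicity $n=n_0+9$, and two rational numbers $\tau$ and $\varepsilon>0$, with the following properties. All the numbers involved have $O(\log n+\log C)$ bits. If all margins are $1$, then $A$ and $B$ are sets. Every plan $x$ determines injectively a coupling $\pi_x$ of $A,B$, and:
\begin{enumerate}
\item\label{sim1} For $|\lambda|\leq Cn$ and $\theta=-\arctan(\varepsilon\lambda)$, the optimal couplings for $R_\theta$ are exactly the $\pi_x$ such that $x$ minimizes $f-2\lambda g$.
\item\label{sim2} Suppose that $(f,g)$ is parabolic. If there is a tight plan, then $D^*\leq\tau$. Otherwise, $D^*\geq\tau+\varepsilon^2$.
\item\label{sim3} Suppose in addition that $g$ is injective on tight plans. Then, for every tight plan $x$, the function $\Phi$ has a local minimizer on $\SO(3)$ for which $\pi_x$ is the only optimal coupling.
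\end{enumerate}
\end{theorem}

Since $|f(x)|,|g(x)|\leq CU<Cn$, the range in Item~\eqref{sim1} contains all the values of $\lambda$ at which the minimizers of $f-2\lambda g$ change.

\subsection{The construction}
We set
\[
\rho:=2n,\qquad H:=100\rho^4,\qquad K:=136H^2,\qquad
\varepsilon:=\frac1{CH^4},\qquad H':=\frac{100H}{\varepsilon}.
\]
We add to both $A^0$ and $B^0$ nine \emph{anchors} of multiplicity $1$:
\[
He_1,\ 2He_1,\ -3He_1,\qquad 4He_2,\ 5He_2,\ -9He_2,\qquad H'e_3,\ 2H'e_3,\ -3H'e_3 .
\]
The first multiset obtained in this way is $A$. We extend $\pi_x$ by coupling every anchor with its copy.

The anchors on each axis sum to zero, so $|\bar a|\leq\rho$. We write $\omega:=\hat{\bar a}$. By Proposition~\ref{prop-ties}, the numbers $Z:=M(\pi_x)_{33}$ and $\mu^0:=\mu(M(\pi_x))$ are, at this stage, independent of $x$. The squared norms of the first six anchors sum to $K$, so
\[
|\mu^0-K|\leq n\rho^2+|\bar a|\,n\rho\leq\rho^3 .
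\]

We obtain $B$ by moving some points of the second multiset parallel to the plane $a_3=0$, which we identify with $\mathbb{C}$. All the copies of $p_e$ are moved by $\delta_e$, and the anchor $He_1$ is moved by $\delta_0$, where
\[
\delta_e:=\frac K2\Bigl(\frac{\varepsilon^2f_e}{2}-\mathrm{i}\varepsilon g_e\Bigr),\qquad
\delta_0:=\frac{K-\mu^0-\sum_em_e(\hat p'_e-\omega)^*\delta_e}{(H-\omega)^*}.
\]
We have $|\delta_e|\leq KC\varepsilon\leq1/H$ and $|\delta_0|\leq4\rho^3/H\leq1/100$. We call \emph{lattice points} the points of $A$ and $B$ other than the anchors. They have norm at most $\rho$, and $|\bar b|\leq\rho$.

From now on, $M_x$ denotes $M(\pi_x)$ computed for $A$ and $B$. We finally set
\[
\tau:=D_0-2(Z+K).
\]
A plan can be found in polynomial time, which gives $Z$ and $\mu^0$. The assertions of Theorem~\ref{th-sim} on running time and bit sizes are then clear from the formul\ae.

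\begin{lemma}\label{lem-matrix}
For every plan $x$, we have $(M_x)_{33}=Z$ and
\begin{equation}\label{e-mu}
\mu(M_x)=K\Bigl(1-\frac{\varepsilon^2}{2}f(x)+\mathrm{i}\varepsilon g(x)\Bigr).
\end{equation}
Moreover, $Z\geq13H'^2$ and $\|M_x-Ze_3e_3^\top\|\leq200H^2$.
\end{lemma}

\begin{proof}
The third coordinates have not been changed, so $(M_x)_{33}=Z$. Among the copies of $p_e$, exactly $x_e$ are coupled with $p'_e-2e_1$, and the other ones with $p'_e$. Hence
\[
\mu(M_x)=\mu^0+\sum_e\bigl(m_e(\hat p'_e-\omega)^*-2x_e\bigr)\delta_e+(H-\omega)^*\delta_0=K-2\sum_ex_e\delta_e ,
\]
which is~\eqref{e-mu}.

The last three anchors sum to zero, so they contribute exactly $14H'^2e_3e_3^\top$ to $M_x$. The norm of the remaining contribution is at most the sum of $|a-\bar a|\,|b|$ over the remaining coupled pairs. This sum is at most
\[
136H^2+24H(\rho+1)+6\rho+2n\rho^2\leq200H^2 .
\]
Both inequalities follow.
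\end{proof}

The anchors also exclude the couplings that do not come from plans.

\begin{lemma}\label{lem-local}
\begin{enumerate}
\item[(a)] If $|\theta|\leq1/(100H)$, then $D(\pi_x,R_\theta,0)\leq\rho$ for every plan $x$.
\item[(b)] If $R\in\OO(3)$ and $\Phi(R)\leq\rho$, then $R\in\SO(3)$, and every optimal coupling for $R$ is of the form $\pi_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an estimate. Suppose that $R-I$ has operator norm at most $7\rho/H$. If $b\in B$ is a lattice point coming from $b^0\in B^0$, then $|Rb-b^0|\leq8\rho^2/H$. So, for every $a\in A^0$,
\[
\bigl|\,|a-Rb|^2-|a-b^0|^2\bigr|\leq4\rho\cdot\frac{8\rho^2}{H}+\Bigl(\frac{8\rho^2}{H}\Bigr)^2\leq\frac{33\rho^3}{H}.
\]
There are at most $\rho$ coupled pairs. Therefore:
\begin{itemize}
\item[$(*)$] the cost at $(R,0)$ of any coupling of the lattice points differs by at most $1/3$ from its cost in Proposition~\ref{prop-plans}.
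\end{itemize}

(a) By $(*)$, the lattice points contribute at most $n_0+1/3$. The last three anchors contribute $0$. Each of the first six is at distance at most $9H|\theta|+|\delta_0|\leq1/10$ from its partner. The total is at most $n_0+1\leq\rho$.

(b) Let $\pi$ be optimal for $R$, and let $t=\bar a-R\bar b$, so that $|t|\leq2\rho$. Every coupled pair satisfies $|a-Rb-t|\leq\sqrt\rho$. Hence $|a-Rb|\leq3\rho$, and so $\bigl||a|-|b|\bigr|\leq3\rho$.

The norm of an anchor differs from the norm of any other anchor, and of any lattice point, by more than $3\rho$. So $\pi$ couples every anchor with its copy. It follows that $|Re_j-e_j|\leq4\rho/H$ for $j=1,2,3$. Thus $\|R-I\|\leq7\rho/H$, and in particular $\det R=1$.

Suppose that $\pi$ is not of the form $\pi_x$. By Proposition~\ref{prop-plans} and $(*)$, we get $D(\pi,R,0)-D(\pi_x,R,0)\geq2-2/3>0$ for any plan $x$. By Fact~\ref{fact-basic}, this contradicts the optimality of $\pi$.
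\end{proof}

\subsection{Proof of Theorem~\ref{th-sim}}
We first prove Item~\eqref{sim1}. We have $|\theta|\leq\varepsilon Cn\leq1/(100H)$. By Lemma~\ref{lem-local}, only the couplings $\pi_x$ can be optimal for $R_\theta$. By~\eqref{e-axis} and~\eqref{e-mu},
\[
\<R_\theta,M_x\>=Z+K\cos\theta\,\Bigl(1-\frac{\varepsilon^2}{2}\bigl(f(x)-2\lambda g(x)\bigr)\Bigr),
\]
and we conclude by Fact~\ref{fact-basic}.

For the two other items, let $z$ be a plan or the midpoint of two plans. In the second case, let $M_z$ be the midpoint of the two matrices. The conclusions of Lemma~\ref{lem-matrix} hold for $M_z$, by convexity. In particular,
\[
|\mu(M_z)|^2=K^2\Bigl(1-\varepsilon^2\bigl(f(z)-g(z)^2\bigr)+\frac{\varepsilon^4f(z)^2}{4}\Bigr).
\]
If $z$ is a tight plan, then $|\mu(M_z)|\geq K$, and Lemma~\ref{lem-tilt} gives
\begin{equation}\label{e-yes}
\max_{R\in\SO(3)}\<R,M_z\>\geq Z+K .
\end{equation}
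Suppose now that $f(z)-g(z)^2\geq1/4$. Since $\varepsilon|f(z)|\leq n/H^4$, we get $|\mu(M_z)|^2\leq K^2(1-\varepsilon^2/5)$, and so $|\mu(M_z)|\leq K-13.6\,H^2\varepsilon^2$. The error term of Lemma~\ref{lem-tilt} is at most $(200H^2)^2/(13H'^2)\leq0.4\,H^2\varepsilon^2$. Hence
\begin{equation}\label{e-no}
f(z)-g(z)^2\geq\tfrac14\quad\Longrightarrow\quad
\max_{R\in\SO(3)}\<R,M_z\>\leq Z+K-13H^2\varepsilon^2 .
\end{equation}

We next prove Item~\eqref{sim2}. By Lemma~\ref{lem-local}, $D^*\leq\rho$, and $D^*$ is attained by some coupling $\pi_x$. So
\[
D^*=D_0-2\max_{x,R}\<R,M_x\> .
\]
If there is a tight plan, then $D^*\leq\tau$ by~\eqref{e-yes}. Otherwise, $f(x)-g(x)^2\geq1$ for every plan, by integrality, and~\eqref{e-no} yields $D^*\geq\tau+\varepsilon^2$.

We finally prove Item~\eqref{sim3}. Let $x$ be tight, and let $R$ maximize $\<\cdot,M_x\>$ on $\SO(3)$. Then
\[
\Phi(R)\leq\min_tD(\pi_x,R,t)\leq D(\pi_x,I,0)\leq\rho .
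\]
So every optimal coupling for $R$ is some $\pi_y$. By~\eqref{e-yes}, it satisfies $\<R,M_y\>\geq\<R,M_x\>\geq Z+K$. The midpoint $z$ of $x$ and $y$ thus satisfies $\<R,M_z\>\geq Z+K$, and
\[
f(z)-g(z)^2=\frac{f(y)-g(y)^2}{2}+\frac{(g(x)-g(y))^2}{4}.
\]
If $y\neq x$, then either $y$ is not tight or $g(y)\neq g(x)$. In both cases the right-hand side is at least $1/4$, contradicting~\eqref{e-no}.

Hence $\pi_x$ is the only optimal coupling for $R$. There are finitely many couplings, so $\Phi$ coincides near $R$ with $D_0-2\<\cdot,M_x\>$. The latter function is minimal at $R$. \qed

\section{Assignments inscribed in a parabola}\label{sec-parabola}

\subsection{Coherent words}
Items~\eqref{sim2} and~\eqref{sim3} of Theorem~\ref{th-sim} require more than Theorem~\ref{th-car} provides, since the values $(g(x),f(x))$ must lie on one parabola. The following construction keeps the doubling and the shifting of positions found in~\cite{Car,MS,GR}. The coefficients are chosen so as to obtain an exact identity.

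Fix an integer $q\geq2$. We consider words $d=(d_1,\dots,d_L)$ with letters in $\{0,\dots,q-1\}$, and we write $\sigma_t:=d_1+\dots+d_{t-1}$. The \emph{level} of the index $t$ is the integer $\ell\geq1$ such that $t$ is an odd multiple of $2^{\ell-1}$. A word is \emph{coherent} if $d_t$ depends only on the level of $t$. When $L=2^k-1$, there are $q^k$ coherent words.

\begin{prop}\label{prop-words}
Let $L=2^k-1$. One can compute, in time polynomial in $L$ and $\log q$, integers $\alpha_t,\beta_t,\gamma_t$ with $O(k(k+\log q))$ bits such that the functions
\[
f(d):=\sum_{t=1}^L\bigl(\alpha_td_t^2+\gamma_t\sigma_td_t\bigr),\qquad
g(d):=\sum_{t=1}^L\beta_td_t
\]
have the following properties. We have $f(d)\geq g(d)^2$, with equality if and only if $d$ is coherent. Moreover, $g$ is injective on coherent words.
\end{prop}

\begin{proof}
We argue by induction on $k$, keeping an integer $Q\geq1$ such that $0\leq\beta_t\leq Q$ and $|\alpha_t|,|\gamma_t|\leq Q^2$. For $k=0$, the word is empty and we take $Q=1$.

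Assume that the result holds for the length $L$, and set $w:=L+1$. We write a word of length $2L+1$ as
\[
(c_0,d_1,c_1,\dots,d_L,c_L).
\]
It is coherent if and only if $d$ is coherent and all the $c_j$ are equal. Let $T:=16w^3q^2Q$, and define
\[
\Gamma_t:=2wT\beta_t-t\gamma_t\quad(1\leq t\leq L),\qquad
\Gamma_0=\Gamma_{L+1}:=0,\qquad
h_j:=\Gamma_j-\Gamma_{j+1}.
\]
The letters $d_t$ keep their coefficients. The letter $c_j$ receives
\[
\alpha=wT^2-jh_j,\qquad\beta=T,\qquad\gamma=h_j .
\]
Let $S_j:=c_0+\dots+c_{j-1}$. The letters preceding $d_t$ sum to $\sigma_t+S_t$, and those preceding $c_j$ sum to $\sigma_{j+1}+S_j$. Hence the new functions $f',g'$ satisfy $g'=g(d)+T\sum_jc_j$ and
\begin{equation}\label{e-step}
f'-g'^2=f(d)-g(d)^2+T^2\sum_{i<j}(c_i-c_j)^2+\Delta,
\end{equation}
where
\[
\Delta=\sum_t\gamma_tS_td_t+\sum_jh_jc_j(\sigma_{j+1}+S_j-jc_j)-2Tg(d)\sum_jc_j .
\]

{\it Case 1}: all the $c_j$ are equal to some $c$. Then $S_j=jc$. Since $\sum_{j\geq t}h_j=\Gamma_t$, we get
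\[
\Delta=c\sum_td_t(t\gamma_t+\Gamma_t-2wT\beta_t)=0 .
\]
So $f'-g'^2=f(d)-g(d)^2$.

{\it Case 2}: the $c_j$ are not all equal. We have $|\Gamma_t|\leq3wTQ$ and $|h_j|\leq6wTQ$. The three terms of $\Delta$ are therefore bounded in absolute value by $w^2q^2TQ$, $12w^3q^2TQ$ and $2w^2q^2TQ$, respectively. Thus $|\Delta|\leq15w^3q^2TQ<T^2$, and~\eqref{e-step} is positive.

This proves the first property. On coherent words, $g'=g(d)+wTc$ with $0\leq g(d)\leq wqQ<wT$, which proves the second one. Finally, the new coefficients satisfy the required bounds with $Q':=2wT=32w^4q^2Q$, and the estimate of the bit sizes follows.
\end{proof}

\subsection{From paths to optimal bijections}
The next fact is the combinatorial content of Yoeli's theorem~\cite{Yoeli}, in the form of~\cite[\S3.2]{AGG}, for an acyclic digraph.

\begin{fact}\label{fact-yoeli}
Consider an acyclic digraph without parallel arcs, with a source $o$ and a sink $o'$. Take as rows the nodes other than $o'$, and as columns the nodes other than $o$, with all margins equal to $1$. Let $G$ consist of the arcs and of the pairs $(v,v)$ with $v\neq o,o'$, the latter having weight zero. Then the plans correspond bijectively, and with the same weights, to the paths from $o$ to $o'$.
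\end{fact}

Indeed, in a plan, every node other than $o,o'$ is either matched with itself or has one incoming and one outgoing arc. As there is no circuit, the arcs used form a single path from $o$ to $o'$.

We take $q=2^k$, and we encode the words of Proposition~\ref{prop-words} by the following digraph $\mathcal{G}_k$. Its nodes are a sink and the pairs $(t,\sigma)$ with $0\leq t\leq L$ and $0\leq\sigma\leq t(q-1)$. The source is $(0,0)$. For every letter $d$, there is an arc
\[
(t-1,\sigma)\to(t,\sigma+d),
\]
of $f$-weight $\alpha_td^2+\gamma_t\sigma d$ and of $g$-weight $\beta_td$. Every node $(L,\sigma)$ is joined to the sink by an arc of zero weights. The paths from the source to the sink correspond to the words. There are $2^{\Theta(k)}$ nodes, and the weights have $O(k^2)$ bits.

\begin{theorem}[Optimal bijections and local minimizers]\label{th-count}
For every large $n$, there are two subsets $A,B$ of $\Q^3$, of the same cardinality at most $n$, and a family of $n^{\Omega(\log n)}$ bijections, such that each bijection of the family is:
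\begin{enumerate}
\item the only optimal one for some rotation $R_\theta$ about the third axis;
\item the only optimal one for some local minimizer of $\Phi$ on $\SO(3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Fact~\ref{fact-yoeli} to $\mathcal{G}_k$. By Proposition~\ref{prop-words}, we obtain a parabolic pair with $2^{k^2}$ tight plans, on which $g$ is injective. The identity
\[
f-2\lambda g+\lambda^2=(f-g^2)+(g-\lambda)^2
\]
shows that a tight plan $x$ is the only minimizer of $f-2\lambda g$ for $\lambda=g(x)$. Items~\eqref{sim1} and~\eqref{sim3} of Theorem~\ref{th-sim} give both assertions, with sets of $2^{O(k)}$ points. It remains to take $k$ proportional to $\log n$.
\end{proof}

\section{The complexity of alignment}\label{sec-complexity}

\subsection{Sets of points}
We use ETH in the following form: no algorithm decides the satisfiability of 3-CNF formul\ae\ with $\nu$ variables in time $2^{o(\nu)}$.

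\begin{theorem}\label{th-eth}
Unless ETH fails, no algorithm decides in time $n^{o(\log n)}$ whether $D^*\leq\tau$, given two sets of $n$ points of $\Q^3$ and a rational number $\tau$. This holds even if all the input numbers have $O(\log^2n)$ bits.
\end{theorem}

\begin{proof}
Consider a formula with $k^2$ variables and $m$ distinct nonempty clauses, so that $m=O(k^6)$. Split the variables into $k$ blocks of size $k$. We read a letter of level $\ell$ as a truth assignment of block $\ell$. Coherent words then correspond to the truth assignments of all the variables.

For every clause, we take a copy of $\mathcal{G}_k$ and add one bit to its nodes other than the sink. This bit is $0$ at the source. It becomes and remains $1$ as soon as a letter makes a literal of the clause true. We keep the arcs to the sink only from the nodes whose bit is $1$. We connect the $m$ digraphs in series, and we multiply all the $f$-weights by $m$.

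Source-to-sink paths exist, and each of them spells $m$ words. If $f_j,g_j$ are the values given to the $j$th word by Proposition~\ref{prop-words}, then the weights $f,g$ of the path satisfy
\[
f-g^2=m\sum_j(f_j-g_j^2)+\sum_{i<j}(g_i-g_j)^2\geq0 .
\]
Equality holds exactly when all the words are coherent and equal. Because of the added bits, such a path exists if and only if the formula is satisfiable.

By Fact~\ref{fact-yoeli} and Item~\eqref{sim2} of Theorem~\ref{th-sim}, we obtain in time $2^{O(k)}$ an instance such that $D^*\leq\tau$ if and only if the formula is satisfiable. It has $n=2^{\Theta(k)}$ points in each set, and its numbers have $O(k^2)$ bits. An algorithm running in time $n^{o(\log n)}$ would thus decide satisfiability in time $2^{o(k^2)}$.
\end{proof}

\begin{remark}
In this proof, the gap $\varepsilon^2$ is at least $2^{-O(\log^2n)}$. So, under ETH, $D^*$ cannot be approximated within an additive error $\eta$ in time polynomial in the input size and in $\log(1/\eta)$. Our results say nothing against algorithms that are polynomial in $1/\eta$.
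\end{remark}

\subsection{Weighted points}
With large margins, parabolic pairs can be built from Zadeh's networks~\cite{Zadeh}. The use of two such networks to encode a number problem follows Disser and Skutella~\cite{DS}. The hardness of minimizing a quadratic function with one concave direction over a general polytope is due to Pardalos and Vavasis~\cite{PV}.

Let $w_1,\dots,w_k$ be positive integers such that $w_j\geq w_1+\dots+w_{j-1}$, and set $\kappa_j:=w_1+\dots+w_j$, with $\kappa_0=0$. The network $\mathcal{N}_0$ has a source $o_0$, a sink $o'_0$ and no arc. The network $\mathcal{N}_j$ is obtained from $\mathcal{N}_{j-1}$ by adding a new source $o_j$, a new sink $o'_j$, and four arcs of capacity $\kappa_j$:
\begin{itemize}
\item the arcs $(o_j,o_{j-1})$ and $(o'_{j-1},o'_j)$, of cost $0$;
\item the arcs $(o_j,o'_{j-1})$ and $(o_{j-1},o'_j)$, of cost $2\kappa_j$.
\end{itemize}

\begin{lemma}\label{lem-zadeh}
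Every integer flow of value $v$ in $\mathcal{N}_j$ has cost at least $v^2$. Equality is achieved by some flow of value $v$ if and only if $v$ belongs to
\[
V_j:=\Bigl\{2\sum_{i\in J}w_i\ \Big|\ J\subset\{1,\dots,j\}\Bigr\}.
\]
\end{lemma}

\begin{proof}
This is clear for $j=0$. Consider a flow in $\mathcal{N}_j$, of value $v$ and cost $c$. Its restriction to $\mathcal{N}_{j-1}$ has some value $y\geq0$ and some cost $c'$. Let $\alpha,\beta$ be the flows on the two new arcs of cost $0$. By conservation, the two other new arcs carry $\beta-y$ and $\alpha-y$. Hence
\[
v-y=\alpha+\beta-2y\geq0,\qquad v+y=\alpha+\beta\leq2\kappa_j,\qquad c=c'+2\kappa_j(v-y).
\]
Therefore
\[
c-v^2=(c'-y^2)+(v-y)(2\kappa_j-v-y)\geq0 .
\]
Equality requires $y\in V_{j-1}$ and $v\in\{y,\,2\kappa_j-y\}$.

Conversely, every $y\in V_{j-1}$ satisfies $y\leq2\kappa_{j-1}\leq\kappa_j$. So both values of $v$ are achieved, by taking $\alpha=\beta=y$ and $\alpha=\beta=\kappa_j$, respectively. Finally, $V_{j-1}$ is invariant under $y\mapsto2\kappa_{j-1}-y$. Hence $2\kappa_j-V_{j-1}=2w_j+V_{j-1}$, which completes the induction.
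\end{proof}

\begin{theorem}\label{th-np}
It is NP-hard to decide whether $D^*\leq\tau$, given a rational number $\tau$ and two finite subsets of $\Q^3$ with integer multiplicities written in binary.
\end{theorem}

\begin{proof}
We reduce from Subset Sum. Let $z_1,\dots,z_k$ be positive integers with sum $\Sigma$, and let $T$ be a target with $1\leq T\leq\Sigma$. Build a first network with $w_j=2^j\Sigma$, and a second one with $w'_j=w_j+z_j$. Both sequences satisfy the required inequalities.

Identify the sink of each network with the source of the other. We consider the integer flows that have a net outflow $2T$ at the source of the second network, a net inflow $2T$ at its sink, and are conserved elsewhere. Equivalently, the values of the flow in the two networks satisfy $v_2=v_1+2T$. Such a flow exists: send $T$ along each of the two paths of length two from the source to the sink of the second network.

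Let $c_1,c_2$ be the costs in the two networks, and set
\[
f:=2(c_1+c_2)-4T^2,\qquad g:=v_1+v_2 .
\]
By Lemma~\ref{lem-zadeh}, we have $f-g^2=2(c_1-v_1^2)+2(c_2-v_2^2)\geq0$. Equality can be achieved if and only if there are $J,J'\subset\{1,\dots,k\}$ such that
\[
\sum_{j\in J'}w_j-\sum_{j\in J}w_j=T-\sum_{j\in J'}z_j .
\]
The left-hand side is a multiple of $2\Sigma$, and the right-hand side has absolute value at most $\Sigma$. So this equation holds exactly when $J=J'$ and $\sum_{j\in J}z_j=T$.

It remains to express the flows as plans, by the usual transformation. Every arc $(i,j)$ becomes a row, whose margin is its capacity, and every node becomes a column. The row of $(i,j)$ puts the flow of this arc in column $j$, and its unused capacity in column $i$. The margin of column $i$ is the total capacity leaving $i$, minus the prescribed net outflow at $i$. It is positive, since every node has an outgoing arc, and since the capacity leaving the source of the second network exceeds $2T$. One more row and one more column, of margin $1$ and with a single allowed entry, account for the constant $-4T^2$.

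We get a parabolic pair $(f,g)$, which has a tight plan if and only if the Subset Sum instance has a solution. Item~\eqref{sim2} of Theorem~\ref{th-sim} concludes the proof.
\end{proof}

\begin{remark}
By Lemma~\ref{lem-local}, the value $D^*$ of our instances is unchanged if reflections are allowed. It is also unchanged if $\R^3$ is embedded in $\R^d$ with $d>3$. Indeed, the upper left $3\times3$ block of an orthogonal matrix has operator norm at most $1$, and so it is a convex combination of elements of $\OO(3)$. Hence Theorems~\ref{th-eth} and~\ref{th-np} hold in every dimension $d\geq3$, with or without reflections.
\end{remark}

\end{document}
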